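\documentclass{llncs}
\usepackage{amsmath,amssymb}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\np}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\name}{\mathrm{name}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\frQ}{\mathfrak Q}

\title{Nominal Anti-Unification in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of computing a least general generalization
(lgg) of two nominal terms-in-context over a given finite set of atoms.
Baumgartner, Kutsia, Levy, and Villaret solved this problem in $O(n^5)$
time and $O(n^4)$ space. We give a deterministic algorithm with $O(nk)$
time and $O(n)$ working space, where $k\le n$ is the number of atoms. The
time bound is optimal for every $k$, because all lgg's of an input can have
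size $\Omega(nk)$. We then ask for time linear in the sizes of the input and
of its smallest lgg. We achieve this for ground terms. Already with one
variable it is impossible unless $\mathrm P=\mathrm{NP}$: for every
$\varepsilon>0$, it is NP-hard to tell whether some lgg has size $O(n)$ or
all have size greater than $n^{2-\varepsilon}$.
\end{abstract}

\section{Introduction}

Programs and formulas contain bound names, and a comparison of their
structure should not depend on how these names were chosen. Nominal
terms~\cite{GP,UPG} provide a first-order syntax for such expressions. They
have \emph{atoms}, which are bound and permuted, and \emph{variables}, which
are instantiated. Anti-unification, going back to Plotkin~\cite{Plotkin} and
Reynolds~\cite{Reynolds}, extracts the structure shared by two terms in the
form of their least general generalization (lgg).

Baumgartner, Kutsia, Levy, and Villaret~\cite{BKLV} introduced
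anti-unification for nominal terms. They showed that an lgg exists, and is
essentially unique, once generalizations are restricted to a finite set $A$
of atoms. Their algorithm needs $O(n^5)$ time and $O(n^4)$ space. It is also
treated in Baumgartner's thesis~\cite{Thesis} (as far as we recall, with
$O(n^4)$ time and $O(n^2)$ space), and we know of no better bounds. Later
work has extended the language, with atom-variables~\cite{SN}, equational
theories~\cite{NSBK}, and variadic symbols~\cite{BK}.

For higher-order patterns, anti-unification takes linear time~\cite{HOP}.
Together with the quadratic translation of nominal terms into
patterns~\cite{LV}, this suggests quadratic time and space when atoms are
plentiful. However, the translation does not solve the problem for an
arbitrary finite $A$~\cite[Sect.~3]{BKLV}: whether two abstractions can be
generalized by an abstraction depends on whether $A$ still contains an atom
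that is fresh for both.

In this paper we solve the problem of~\cite{BKLV}, for arbitrary $A$ and
arbitrary freshness contexts, in $O(nk)\subseteq O(n^2)$ time and $O(n)$
working space, where $k=|A|$ (Theorem~\ref{thm:main}). No algorithm that
writes out an lgg can be asymptotically faster in the worst case
(Theorem~\ref{thm:size}).

A worst-case bound leaves room for a stronger statement. If $\opt$ is the
size of a smallest lgg of the given input, the best conceivable running time
is $O(n+\opt)$. We attain it for ground terms (Theorem~\ref{thm:ground}).
For terms with a single variable and the empty context, even
$O((n+\opt)^{2-\varepsilon})$ is impossible unless $\mathrm P=\mathrm{NP}$
(Theorem~\ref{thm:np} and Corollary~\ref{cor:np}). The reason is that lgg's
which differ only in the names of bound atoms and the resulting permutations
can have very different sizes, and good names are hard to find.

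Several ingredients come from earlier work. Section~\ref{sec:structure}
recasts the rules and the correctness theorems of~\cite{BKLV}. Delaying
permutations during a traversal is a technique of Calv\`es and
Fern\'andez~\cite{CF}. Merging subproblems through canonical forms is used
in~\cite{HOP}, and our labels are a variant of Baker's encoding of
parameterized strings~\cite{Baker}. Naming binders greedily from the root
resembles register allocation for programs in SSA form~\cite{HGG}. The
hardness proof starts from a problem that Garey et al.~\cite{GJMP} used for
coloring circular arcs. Our notation is close to that of~\cite{BKLV}.

\section{Nominal Terms}

There are sorts of atoms $\nu$, sorts of data $\delta$, and abstraction
sorts $\langle\nu\rangle\tau$. Each sort of atoms has infinitely many atoms.
We allow variables of every sort, as the rules of~\cite{BKLV} require, and
assume that every sort has a \emph{ground} term, i.e., one without
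variables. Terms are given by
\[ u ::= f(u_1,\dots,u_m)\mid a\mid a.u\mid \pi\cdot X , \]
where the permutation $\pi$ is a sequence of swappings $(a\,b)$ of atoms of
equal sort. A \emph{suspension} $\pi\cdot X$ is a leaf of the term, and $X$
stands for $\Id\cdot X$. The term $\pi\bullet u$ results from applying $\pi$
to all atoms of $u$, with $\pi\bullet(\pi'\cdot X)=\pi\pi'\cdot X$.
Substitutions may capture atoms, and $(\pi\cdot X)\sigma=\pi\bullet X\sigma$.
The subterm of $u$ at position $p$ is $u|_p$.

A \emph{freshness context} $\nabla$ is a finite set of constraints $a\#X$.
Under $\nabla$, an atom $a$ is \emph{fresh} for every other atom, for $a.u$,
for $b.u$ if it is fresh for $u$, for an application if it is fresh for the
arguments, and for $\pi\cdot X$ if $\pi^{-1}(a)\#X\in\nabla$. We write
$\nabla\vdash a\#u$. The relation $\nabla\vdash u\approx u'$ of
\emph{$\alpha$-equivalence} is equality on atoms and is componentwise on
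applications of the same symbol. It relates $\pi\cdot X$ and $\pi'\cdot X$
if $a\#X\in\nabla$ whenever $\pi(a)\ne\pi'(a)$. For abstractions of the same
sort, reading $(a\,a)$ as $\Id$,
\begin{equation}\label{eq:abs}
\nabla\vdash c.u'\approx a.u\quad\text{iff}\quad
\nabla\vdash c\#a.u\ \text{ and }\ \nabla\vdash u'\approx(c\,a)\bullet u .
\end{equation}
We use the following facts from~\cite{UPG}: $\approx$ is a congruence and
preserves freshness, both relations are invariant under permutations, and
substitutions commute with permutations.

A \emph{term-in-context} $\np\Delta q$ is \emph{more general} than
$\np\Gamma r$, written $\np\Delta q\preceq\np\Gamma r$, if some substitution
$\theta$ satisfies $\Gamma\vdash q\theta\approx r$ and
$\Gamma\vdash a\#Y\theta$ for all $a\#Y\in\Delta$. An expression is
\emph{$A$-based} if its atoms lie in $A$. The problem is as follows.
\begin{description}
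\item[Given:] A finite set of atoms $A$, an $A$-based context $\nabla$, and
$A$-based terms $t_1,t_2$ of the same sort.
\item[Find:] An \emph{lgg}: an $A$-based term-in-context that is more general
than both $\np\nabla{t_1}$ and $\np\nabla{t_2}$, and is maximal under
$\preceq$ among such \emph{generalizations}.
\end{description}
From now on, generalizations are $A$-based, and judgments without a context
refer to $\nabla$. We write $\Sym(B)$ for the group of sort-preserving
permutations that move only atoms of $B$.

The size $\|u\|$ is the number of nodes and swappings of $u$, and the size
of $\np\Gamma r$ is $|\Gamma|+\|r\|$. We put
$n=\|t_1\|+\|t_2\|+|\nabla|+|A|$ and $k=\max(1,|A|)$, and let $\opt$ be the
least size of an lgg. The machine is a RAM with words of $\Theta(\log n)$
bits. Symbols and sorts of atoms are numbered by integers of magnitude
$O(n)$. \emph{Working space} counts all words except the write-only output.

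We treat atoms and suspensions uniformly by giving the leaves of an
$A$-based term \emph{slots}. An atom $a$ has one slot, with \emph{index} $0$
and \emph{content} $a$. A suspension $\pi\cdot X$ has, for each $j\in A$
with $j\#X\notin\nabla$, a slot with index $j$ and content $\pi(j)$. The
slots of a leaf have distinct contents. A slot with content $a$ is
\emph{bound} by the lowest abstraction of $a$ above it, and is \emph{free}
if there is none. The contents of the free slots form the set
\[ \supp(u)=\{a\in A\mid \nabla\nvdash a\#u\}. \]
The \emph{shape} of a term is obtained by deleting its permutations and
replacing the remaining atoms by their sorts. In terms of equal shape, slots
correspond by position and index.

\begin{lemma}\label{lem:slots}
Let $u,u'$ be $A$-based and $\pi\in\Sym(A)$. Then $\pi\bullet u\approx u'$
iff $u$ and $u'$ have the same shape, and any two corresponding slots are
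either bound at the same position, or free with contents $a$ in $u$ and
$\pi(a)$ in $u'$, for some $a$.
\end{lemma}
\begin{proof}
Applying $\pi$ preserves shape and binding and applies $\pi$ to all
contents, so we may assume $\pi=\Id$. We use induction on the number of
nodes. For leaves the claim is the definition of $\approx$. For
applications, and for abstractions of the same atom, it follows from the
induction hypothesis. Let $u=a.v$ and $u'=a'.v'$ with $a\ne a'$. Either side
of the equivalence implies $a\notin\supp(v')$. Then $u'$ is
$\alpha$-equivalent to $a.(a\,a')\bullet v'$ and has the same shape,
binding, and free contents as this term. This reduces the claim to the case
of equal atoms.
\end{proof}

\section{The Structure of Least General Generalizations}
\label{sec:structure}

We need a description of all lgg's: the algorithm relies on being free to
choose bound atoms, and the lower bounds must cover every choice.

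A \emph{pair} $z$ consists of two terms of the same sort, each
$\alpha$-equivalent to an $A$-based term. Term constructors, permutations,
and $\approx$ act on pairs componentwise, and $\supp(z)$ is the union of the
two supports. Lemma~\ref{lem:slots} applies to $A$-based pairs, viewed as
terms with a dummy root. A pair $z$ is \emph{stuck} unless it consists of
two equal atoms, of two applications of the same symbol, or of two
abstractions such that $A\setminus\supp(z)$ contains an atom of the bound
sort. Pairs $z,z'$ are \emph{equivariant} if $\pi\bullet z\approx z'$ for
some $\pi\in\Sym(A)$.

For each equivariance class $O$ of stuck pairs, fix an $A$-based
representative $z_O$ and a separate variable $Z_O$. Let $\Gamma^*$ consist
of all constraints $a\#Z_O$ with $a\in A\setminus\supp(z_O)$, and let
$\Gamma_r$ be its restriction to the variables of a term $r$.

\begin{definition}
The sets of terms $G(z)$ are generated by the following rules:
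\begin{description}
\item[\sf Atom:] $a\in G((a,a))$.
\item[\sf Dec:] $f(r_1,\dots,r_m)\in G(f(z_1,\dots,z_m))$, if
$r_i\in G(z_i)$ for all $i$.
\item[\sf Abs:] $c.r\in G(z)$, if $c\in A$, $z\approx c.z'$, and
$r\in G(z')$.
\item[\sf Sol:] $\pi\cdot Z_O\in G(z)$, if $\pi$ is $A$-based and
$z\approx\pi\bullet z_O$.
\end{description}
\end{definition}
Exactly one of the four rules fits each pair, so $G(z)\neq\emptyset$. By
induction, $G(z)$ depends only on the $\approx$-class of $z$, and
$r\in G(z)$ implies $\pi\bullet r\in G(\pi\bullet z)$ for $A$-based $\pi$.

\begin{lemma}\label{lem:G}
Let $r,r'\in G(z)$. Then (a) $\Gamma^*\vdash a\#r$ for all
$a\in A\setminus\supp(z)$, and (b)~$\Gamma^*\vdash r\approx r'$.
\end{lemma}
\begin{proof}
By induction on the number of nodes of $z$. The cases \textsf{Atom} and
\textsf{Dec} are immediate.

\textsf{Abs:} Let $r=c.r_1$ and $r'=c'.r_2$, with $r_i\in G(z_i)$ and
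$z\approx c.z_1\approx c'.z_2$. In~(a), either $a=c$ or
$a\notin\supp(z_1)$, and the claim follows. For~(b), we get
$c\notin\supp(z)$ and $z_1\approx(c\,c')\bullet z_2$ from~\eqref{eq:abs}.
Hence $\Gamma^*\vdash c\#r'$ by~(a), and
$\Gamma^*\vdash r_1\approx(c\,c')\bullet r_2$ by the induction hypothesis.
Now apply~\eqref{eq:abs} again.

\textsf{Sol:} Let $r=\pi\cdot Z_O$ and $r'=\pi'\cdot Z_O$. In~(a) we have
$\pi^{-1}(a)\notin\supp(z_O)$. In~(b), $\pi$ and $\pi'$ agree on
$\supp(z_O)$ by Lemma~\ref{lem:slots}, and they agree outside $A$.
\end{proof}

The next theorem is the soundness and completeness result of~\cite{BKLV} in
our formulation.

\begin{theorem}\label{thm:lgg}
If $r\in G((t_1,t_2))$, then $\np{\Gamma_r}r$ is a generalization, and every
generalization $\np\Delta q$ satisfies $\np\Delta q\preceq\np{\Gamma_r}r$.
In particular, $\np{\Gamma_r}r$ is an lgg.
\end{theorem}
\begin{proof}
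Substituting the $i$th component of $z_O$ for each $Z_O$ satisfies the
constraints of $\Gamma_r$ and, by induction on the rules, turns $r$ into a
term $\alpha$-equivalent to $t_i$. So $\np{\Gamma_r}r$ is a generalization.

Let $\sigma_i$ witness $\np\Delta q\preceq\np\nabla{t_i}$, and write
$\hat u=(u\sigma_1,u\sigma_2)$. Descending through the $A$-based term $q$
and using~\eqref{eq:abs}, we see that $\hat u$ is a pair whenever $u$ is a
subterm or a variable of $q$. For each variable $Y$ of $q$ choose
$Y\theta\in G(\hat Y)$. Induction on subterms gives $u\theta\in G(\hat u)$,
so $q\theta\in G((t_1,t_2))$. By Lemma~\ref{lem:G}(b),
$\Gamma^*\vdash q\theta\approx r$. In particular, $q\theta$ and $r$ have the
same variables, and we may replace $\Gamma^*$ by $\Gamma_r$.

If $a\#Y\in\Delta$ and $Y$ occurs in $q$, then $a\notin\supp(\hat Y)$, and
Lemma~\ref{lem:G}(a) gives $\Gamma_r\vdash a\#Y\theta$. The other variables
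of $\Delta$ are mapped to ground terms without atoms from $A$.
\end{proof}

Conversely, the rules produce the term of every lgg.

\begin{lemma}\label{lem:all}
Let $r\in G((t_1,t_2))$ and let $\np\Delta q$ be any lgg. Then
$|\Delta|\ge|\Gamma_r|$. Moreover, $q\in G((t_1,t_2))$ for a suitable choice
of the $z_O$ and $Z_O$.
\end{lemma}
\begin{proof}
Take $\theta$ from the previous proof. By maximality, some $\theta'$
witnesses $\np{\Gamma_r}r\preceq\np\Delta q$. The number of nodes other than
suspensions is preserved by $\approx$ and is not decreased by substitution.
Hence it is the same in $q$ and $r$, and $\theta,\theta'$ map the variables
of $q$ and $r$, respectively, to suspensions. Comparing positions shows that
they induce mutually inverse bijections between these variables.

If $Z_O\theta'=\pi\cdot Y$, each $a\#Z_O\in\Gamma_r$ forces
$\pi^{-1}(a)\#Y\in\Delta$. This proves $|\Delta|\ge|\Gamma_r|$. If
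$Y\theta=\pi\cdot Z_O$, then $\hat Y\approx\pi\bullet z_O$. Take
$\pi\bullet z_O$ as the new representative of $O$, and $Y$ as its variable.
Now $Y\in G(\hat Y)$ for all variables $Y$ of $q$, and the induction of the
previous proof gives $q\in G((t_1,t_2))$.
\end{proof}

We apply the rules from the root without rewriting the input. A \emph{run}
traverses $t_1$ and $t_2$ simultaneously in preorder. It keeps permutations
$\rho_1,\rho_2$, both $\Id$ at the root, such that the pair at position $p$
is
\[ z_p=(\rho_1\bullet t_1|_p,\ \rho_2\bullet t_2|_p). \]
At \textsf{Dec}, the permutations are passed to the arguments. At
\textsf{Abs}, where $t_i|_p=a_i.u_i$, the run chooses a \emph{name}
$c\in A\setminus\supp(z_p)$ of the bound sort and passes
$(c\ \rho_i(a_i))\rho_i$ to the body $u_i$. If $a\in\supp(t_i|_p)$, then
$\rho_i(a)$ differs from both $c$ and $\rho_i(a_i)$. Therefore
\begin{equation}\label{eq:update}
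\text{the update sends $a_i$ to $c$ and leaves $\rho_i$ unchanged on
$\supp(t_i|_p)$.}
\end{equation}
The run does not descend below positions where $z_p$ is stuck. These form
its \emph{frontier}. By~\eqref{eq:abs}, the members of $G((t_1,t_2))$ are
exactly the terms obtained from a run by applying \textsf{Sol} on the
frontier.

\section{Nominal Anti-Unification Algorithm}

We order $A$, and order the slots of $z_p$ by the preorder of their leaves
and then by index. The \emph{label} of a bound slot is the preorder number,
within $z_p$, of the abstraction that binds it. The label of a free slot is
the leaf number and index of the next free slot of $z_p$ with the same
content, or a special mark if there is none. Labels of the two kinds are
tagged differently. The algorithm, called $\frQ$, has three phases.

\begin{description}
\item[Naming.] Perform a run and record the chosen names and the frontier.

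\item[Merging.] Partition the frontier by the shape of $z_p$. For each
$j\in\{0\}\cup A$ in turn, refine the partition by the sequence of labels of
the slots of index $j$ in $z_p$.

\item[Output.] For each frontier position $p$, list $\supp(z_p)$ in the
order of first appearance in a free slot. Call this list $L_p$, and let
$m_\nu$ be the number of its atoms of sort $\nu$. Choose $\pi_p\in\Sym(A)$
that maps the $h$th atom of sort $\nu$ in $A$ to the $h$th atom of sort
$\nu$ in $L_p$, for all $\nu$ and $h\le m_\nu$. Print the term of the run
with $\pi_p\cdot Z$ at $p$, using one variable $Z$ for each block of the
partition. Once per block, print $a\#Z$ for all $a\in A$ except the first
$m_\nu$ atoms of each sort $\nu$.
\end{description}

\begin{example}
Let $A=\{a,b,c\}$, $\nabla=\emptyset$, $t_1=f(a.g(a,b),g(c,a))$, and
$t_2=f(b.h(a),h(b))$. The only possible name for the abstraction is $c$. The
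frontier pairs are $(g(c,b),h(a))$ and $(g(c,a),h(b))$. They have the same
shape and labels, and their lists are $c,b,a$ and $c,a,b$. The result is
$\np\emptyset{f(c.(a\,c)\cdot Z,\ (b\,a)(a\,c)\cdot Z)}$.
\end{example}

\begin{theorem}[Correctness of $\frQ$]
The algorithm $\frQ$ computes an lgg of the form $\np{\Gamma_r}r$ with
$r\in G((t_1,t_2))$, for suitable representatives $z_O$.
\end{theorem}
\begin{proof}
For a given shape, the labels determine, and are determined by, the binding
of the slots and the partition of the free slots by content. By
Lemma~\ref{lem:slots}, equivariant pairs agree in these data. Conversely, if
two pairs agree in them, then matching the contents of corresponding free
slots gives a partial injection on $A$. It preserves sorts, since shape and
index determine the sort of a content. So it extends to a member of
$\Sym(A)$, and the pairs are equivariant. Thus Merging groups the frontier
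exactly by equivariance.

In each block choose a position $p$ and put $z_O=\pi_p^{-1}\bullet z_p$. Its
support consists of the first $m_\nu$ atoms of each sort $\nu$. If
$\pi\bullet z_p\approx z_{p'}$, then $\pi$ maps $L_p$ to $L_{p'}$ entry by
entry. Hence $\pi\pi_p$ and $\pi_{p'}$ agree on $\supp(z_O)$, and
$\pi_{p'}\bullet z_O\approx z_{p'}$ by Lemma~\ref{lem:slots}. The output
therefore has the stated form, and Theorem~\ref{thm:lgg} applies.
\end{proof}

\section{Complexity Analysis}

The input can have $\Theta(nk)$ slots, so we never store them all. We use
two standard tools. A set of $m$ integers from $\{1,\dots,k\}$ can be
preprocessed deterministically in $O(mk)$ time and $O(m)$ space for
constant-time membership tests~\cite{FKS}. Strings of total length $O(n)$
over integers of magnitude $O(n)$ can be sorted in $O(n)$ time and
space~\cite[Sect.~3.2]{AHU}.

\begin{theorem}\label{thm:main}
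The algorithm $\frQ$ can be implemented deterministically in $O(nk)$ time
and $O(n)$ working space. In particular, nominal anti-unification takes
$O(n^2)$ time.
\end{theorem}
\begin{proof}
For each variable $X$, preprocess the set $\{j\mid j\#X\in\nabla\}$. This
takes $O(nk)$ time and $O(n)$ space altogether. Afterwards, the slot of a
leaf $u$ with a given index or content can be found, or its absence
detected, in $O(\|u\|)$ time. We store $\rho_i$ and $\rho_i^{-1}$ as arrays,
so that an update, or undoing it, takes constant time. Once the names are
recorded, the run can be replayed in $O(n)$ time. For a frontier position
$p$ let $n_p=\|t_1|_p\|+\|t_2|_p\|$. These subterms are disjoint, so
$\sum_p n_p\le n$.

A \emph{search for $a$} walks through a part of $t_i$ in preorder, jumps
over each subterm $a.u$ in constant time, and stops at a leaf having a slot
with content $a$. Its cost is linear in the number of nodes and swappings
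that it visits.

\smallskip\noindent\emph{Naming.} At a pair of abstractions we test, for all
$c\in A$ and $i=1,2$, whether $\rho_i^{-1}(c)\in\supp(t_i|_p)$. Call $t_i$
itself, and the body of each abstraction of $a$ in $t_i$, an
\emph{$a$-scope}. Each $a$-scope has a cursor, initially at its beginning,
which performs a search for $a$ within it. There are $O(n)$ cursors. A stack
for each $a$ and $i$ provides the innermost $a$-scope containing the current
position $p$.

To test $a\in\supp(t_i|_p)$, resume the search of this scope until it stops
at a leaf that does not precede $p$, or until the scope is exhausted. If it
already rests at such a leaf, do nothing. Within $t_i|_p$, the possible
stopping points are exactly the leaves with a slot of content $a$ that is
free in $t_i|_p$. Since the tests come in preorder, none of these has been
passed earlier. Thus $a\in\supp(t_i|_p)$ iff the cursor now lies in
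$t_i|_p$.

Cursors only move forward, and for fixed $a$ the searches of different
$a$-scopes visit disjoint sets of nodes. So all movements cost $O(n)$ per
atom. Apart from them, each of the $O(nk)$ tests takes constant time.

\smallskip\noindent\emph{Merging.} The shapes have total length $O(n)$ and
are classified by sorting. For each index $j$ we replay the run and traverse
$t_1|_p$ and $t_2|_p$ at each frontier position $p$. Stacks of the
abstractions currently open in these subterms tell us which slots of index
$j$ are bound, and give their labels. To label a free slot whose content in
$z_p$ is $c$, search from the next node on, for $\rho_1^{-1}(c)$ while in
$t_1|_p$ and for $\rho_2^{-1}(c)$ while in $t_2|_p$. As the starting slot is
free, no abstraction of $c$ in $z_p$ encloses it. The search therefore finds
exactly the next free slot with content $c$, if there is one.

Each slot is treated in only one round. For fixed $p$ and $c$, the searches
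of all rounds together thus visit each node at most once, and cost $O(n_p)$.
Summing over $p$ and $c$ gives $O(nk)$. In each round a leaf contributes at
most one label, which consists of $O(1)$ integers of magnitude $O(n)$. We
prefix each label sequence with its current block number, sort, renumber the
blocks, and discard the sequences. Apart from the searches, each of the at
most $k+1$ rounds takes $O(n)$ time and space.

\smallskip\noindent\emph{Output.} During a replay, we compute $L_p$ by
enumerating the slots at $p$, in $O(kn_p)$ time. To build $\pi_p$, start
with $\pi=\Id$ and, for each required value $x\mapsto y$ with
$\pi(x)\ne y$, replace $\pi$ by $(\pi(x)\ y)\pi$. This preserves the values
set earlier. It produces at most $|L_p|$ swappings in $O(1+|L_p|)$ time,
including resetting the arrays. We print $\pi_p$ and discard it. One more
replay prints the constraints, in $O(k)$ additional time per block.
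\end{proof}

\section{Ground Terms}

Ground terms have only $O(n)$ slots, but trying all names at each
abstraction still takes $\Theta(nk)$ time. We now choose all names in linear
time, without computing the supports.

Let $t_1,t_2$ be ground. Their \emph{common tree} consists of the positions
$p$ such that, at every position strictly above $p$, the two terms carry the
same function symbol or are both abstractions. Every run stays in this tree.
A \emph{binder} is a position of the common tree at which both terms are
abstractions. Its sort is that of the bound atoms. An \emph{owner} is a
binder or an atom of $A$. Let $o_i(p,a)$ be the lowest binder strictly above
$p$ that abstracts $a$ in $t_i$, or $a$ itself if there is none. Put
\begin{align*}
V(p)&=A\cup\{\text{binders strictly above }p\},\\
U(p)&=\{o_i(p,a)\mid i\in\{1,2\},\ a\in\supp(t_i|_p)\}\subseteq V(p).
\end{align*}
A binder will take over the name of an owner that is not used below it. The
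following lemma finds such owners.

\begin{lemma}\label{lem:assign}
In $O(n)$ time one can compute a partial map $d$ from binders to owners with
the following property. Let
\[ H(p)=V(p)\setminus\{d(p')\mid p'\text{ a binder strictly above }p\}. \]
For every binder $p$, if $H(p)\setminus U(p)$ contains an owner of the sort
of $p$, then $d(p)$ is such an owner. Otherwise $d(p)$ is undefined.
\end{lemma}
\begin{proof}
Traverse the common tree, writing an opening parenthesis on entering a node
and a closing one on leaving it. Between the parentheses of a leaf $p$,
write $o_i(p,a)$ for each free occurrence of an atom $a$ in $t_i|_p$, for
$i=1,2$. With a stack for each atom and term, this string is produced in
$O(n)$ time. For every node $p$, the set $U(p)$ consists of the members of
$V(p)$ written between its parentheses.

The \emph{marks} of an owner are its occurrences in the string, together
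with its own parentheses if it is a binder, or the two ends of the string if
it is an atom. A \emph{gap} of the owner is the stretch strictly between two
consecutive marks. There are $O(n)$ gaps. A stretch \emph{covers} a binder
if it contains both of its parentheses. An owner has a gap covering $p$ iff
it belongs to $V(p)\setminus U(p)$, and this gap is then unique.

Split each gap into a \emph{left} and a \emph{right part} at a point of
minimum nesting depth, allowing its two ends. Range minimum queries take
constant time after linear preprocessing~\cite{BF}, so this costs $O(n)$. By
minimality, each parenthesis opened in a left part is closed in that part,
and each parenthesis closed in a right part is opened in that part.
Consequently, a binder covered by a gap is covered by exactly one of its
parts.

Sweep the string from left to right, keeping for each sort a doubly linked
list of available left parts. A left part enters the list of its owner's
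sort at its beginning and leaves it at its end. At its opening parenthesis,
a binder takes a part from the list of its sort, if this list is nonempty,
and it returns the part at its closing parenthesis. The return happens
before the part ends. When $p$ is opened, the list contains exactly those
left parts of its sort that cover $p$ and are not held by a binder above
$p$. Then perform the mirror-image sweep with the right parts, serving only
the binders that got nothing in the first sweep. Both sweeps take $O(n)$
time. Let $d(p)$ be the owner of the part taken by $p$, if any.

Thus $p$ gets a part of its sort that covers it and is not held by a binder
above it, whenever one exists. A part held by a binder above $p$ also covers
$p$, and each owner has at most one part covering $p$. So the owners of the
parts that cover $p$ and are not held above $p$ are precisely the members of
$H(p)\setminus U(p)$.
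\end{proof}

\begin{theorem}\label{thm:ground}
For ground terms, an lgg can be computed deterministically in $O(n+\opt)$
time and $O(n)$ working space.
\end{theorem}
\begin{proof}
Put $\name(a)=a$ for $a\in A$. Descend from the root, choosing
$\name(p)=\name(d(p))$ at a binder $p$ if $d(p)$ is defined, and stopping
there otherwise. We show by induction that this is a run, and that at every
position $p$ reached,
\begin{enumerate}
\item $\name$ is a sort-preserving bijection from $H(p)$ to $A$;
\item $U(p)\subseteq H(p)$;
\item $\rho_i(a)=\name(o_i(p,a))$ for all $a\in\supp(t_i|_p)$ and $i=1,2$.
\end{enumerate}
These hold at the root and are inherited by the arguments of an application.
At a binder $p$, they imply that $A\setminus\supp(z_p)$ is the set of names
of $H(p)\setminus U(p)$. By Lemma~\ref{lem:assign}, $d(p)$ is undefined iff
$z_p$ is stuck, and otherwise $\name(p)$ is a legal choice. Passing to the
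body replaces $d(p)$ by $p$ in $H$, with the same name, which preserves the
first property. The second is preserved because $d(p)\notin U(p)$, and the
third by~\eqref{eq:update}. Hence Naming takes $O(n)$ time.

Merging needs only the round for index $0$. We compute its labels in one
pass at each frontier position $p$, using a table that holds the last free
slot seen with each content. This, clearing the table, and computing $L_p$
and $\pi_p$ take $O(n_p)$ time. To print the constraints of a block, go
through the sorts represented in $A$. Each of them contributes a constraint
or an atom of $L_p$. The total time is therefore $O(n+|\Gamma_r|)$, and
$|\Gamma_r|\le\opt$ by Lemma~\ref{lem:all}.
\end{proof}

\section{Lower Bounds}

We first show that the time bound of Theorem~\ref{thm:main} is tight over
the whole range of $k$.

\begin{theorem}\label{thm:size}
For all $1\le k\le m$ there is a ground input with $k$ atoms and
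$n=\Theta(m)$ such that every lgg has size at least $mk$.
\end{theorem}
\begin{proof}
Take distinct constants $e_0,\dots,e_m$, the terms $t_1=f(e_1,\dots,e_m)$
and $t_2=f(e_0,\dots,e_0)$, and $\nabla=\emptyset$. The frontier pairs
$(e_i,e_0)$ are pairwise non-equivariant and have empty support. So
$|\Gamma_r|=mk$, and Lemma~\ref{lem:all} applies.
\end{proof}

In the rest of the section we use a fixed signature, with symbols
$e:\delta$, $g:\delta\times\delta\to\delta$, $v:\nu\to\delta$, and
$\lambda:\langle\nu\rangle\delta\to\delta$. We write $\lambda a.u$ for
$\lambda(a.u)$, and $[u_1,\dots,u_l]$ for $g(u_1,\dots g(u_l,e)\dots)$.

Let $A=\{a_1,\dots,a_k\}$ consist of atoms of sort $\nu$, and let
$\nabla=\emptyset$. Given $\tau\in\Sym(A)$, nonempty sets
$B_1,\dots,B_m\subseteq A$, and $M\ge1$, we build two terms. First define
\begin{align*}
W_m&=[X,\dots,X] &&\text{($M$ entries)},\\
W_{j-1}&=g([v(b_1),\dots,v(b_l)],\ \lambda b_1.\cdots\lambda b_l.W_j)
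 &&\text{for }B_j=\{b_1,\dots,b_l\}.
\end{align*}
Let $W'_0$ be $W_0$ with every $X$ and every $v(b)$ replaced by $e$. Put
$F_{k+1}=W_0$, $F'_{k+1}=W'_0$, and, for $1\le h\le k$,
\[ F_h=\lambda a_h.g(e,F_{h+1}),\qquad
   F'_h=\lambda\tau(a_1).g(u_h,F'_{h+1}), \]
where $u_h=v(\tau(a_{h+1}))$ for $h<k$, and $u_k=e$. Finally, with lists of
$M$ entries,
\[ t_1=g([X,\dots,X],F_1),\qquad t_2=g([e,\dots,e],F'_1). \]
The input size is $n=\Theta(M+k+\sum_j|B_j|)$. The abstractions in the
$F_h$ force the renaming $\tau$, while those in the $W_j$ leave a choice.

\begin{lemma}\label{lem:gadget}
Let $R=\tau\,\Sym(B_1)\cdots\Sym(B_m)$.
\begin{enumerate}
\item[(a)] If $\Id\in R$, then $\opt\le\gamma n$, for an absolute constant
$\gamma$.
\item[(b)] If each member of $R$ moves at least $L$ atoms, then
$\opt\ge ML/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We determine all runs. Induction on the definitions gives $\supp(W_j)=A$,
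$\supp(W'_0)=\emptyset$, and
\[ \supp(F_h)=\{a_1,\dots,a_{h-1}\},\qquad
   \supp(F'_h)=\{\tau(a_{h+1}),\dots,\tau(a_k)\}. \]
Suppose a run reaches $F_h$ with $\rho_1(a_i)=\tau(a_i)$ for all $i<h$.
By~\eqref{eq:update}, $\rho_2$ is the identity on $\supp(F'_h)$. So
$\tau(a_h)$ is the one and only available name. By induction
and~\eqref{eq:update}, every run reaches $W_0$ with $\rho_1=\tau$.

Suppose it reaches $W_{j-1}$ with $\rho_1=\rho$. At the abstraction of
$b_h$, the subterm of $t_1$ has support $A\setminus\{b_h,\dots,b_l\}$, and
that of $t_2$ has empty support. By~\eqref{eq:update}, the available names
are the members of $\rho(B_j)$ not yet chosen for $b_1,\dots,b_{h-1}$. So
the run reaches $W_j$ with $\rho_1=\rho\omega$ for some
$\omega\in\Sym(B_j)$, and each such $\omega$ is possible. Thus the possible
values of $\rho_1$ at $W_m$ are exactly the members of $R$.

For a run with value $\rho\in R$, the frontier consists of $M$ \emph{upper}
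pairs $(X,e)$, of $M$ \emph{lower} pairs $(\rho\cdot X,e)$, and of pairs of
the forms $(v(c),e)$ and $(e,v(c))$. These make at most three equivariance
classes.

For (a), take a run with $\rho=\Id$ and the representative $(X,e)$. The
upper and lower pairs then need no swappings, and every other frontier pair
needs at most one. There are at most $2k$ constraints.

For (b), Lemma~\ref{lem:all} shows that the term of any lgg comes from a
run, with some value $\rho\in R$. If it has $\pi\cdot Z$ at an upper and
$\pi'\cdot Z$ at a lower position, then $\pi'\pi^{-1}\cdot X\approx\rho\cdot
X$. Since $\nabla=\emptyset$, this means $\pi'\pi^{-1}=\rho$. Hence $\pi$
and $\pi'$ together contain at least $L/2$ swappings. Now match the $M$
upper positions with the $M$ lower ones.
\end{proof}

Taking $m=0$, a cycle $\tau$ of length $k\ge2$, and $M\ge k$, we see that
the bound $\Omega(nk)$ also holds over a fixed signature. With a suitable
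choice of the $B_j$, small lgg's become hard to find even when they exist.

\begin{theorem}\label{thm:np}
For every $\varepsilon>0$, it is NP-hard to distinguish inputs with
$\opt\le\gamma n$ from inputs with $\opt>n^{2-\varepsilon}$. This holds over
a fixed signature, with $\nabla=\emptyset$, a ground term $t_2$, and only
one variable in $t_1$.
\end{theorem}
\begin{proof}
The word problem for products of symmetric groups is
NP-complete~\cite{GJMP}: given nonempty sets
$C_1,\dots,C_m\subseteq\{1,\dots,K\}$ and a permutation $\tau_0$ of
$\{1,\dots,K\}$, decide whether $\tau_0\in\Sym(C_1)\cdots\Sym(C_m)$. Put
$w=K+\sum_j|C_j|$. Fix a positive integer $\kappa$ with
$1/(\kappa+1)<\varepsilon$, and let $L=w^\kappa$ and $M=Lw$.

Let $A$ consist of $L$ disjoint copies of $\{1,\dots,K\}$, and let $\tau$
act as $\tau_0^{-1}$ on each copy. As the sets $B_j$, list $C_1,\dots,C_m$
in the first copy, then in the second copy, and so on. The resulting input
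is constructed in polynomial time and has size $n=\Theta(w^{\kappa+1})$.

The members of $R$ preserve each copy and act on it, independently, as
members of $\tau_0^{-1}\Sym(C_1)\cdots\Sym(C_m)$. For a positive instance,
$\Id\in R$, so $\opt\le\gamma n$. For a negative instance, each member of
$R$ moves at least two atoms in every copy, so
\[ \opt\ge ML=w^{2\kappa+1}=\Theta\bigl(n^{2-1/(\kappa+1)}\bigr). \]
This exceeds $n^{2-\varepsilon}$ for large $w$, which we can ensure by
increasing $K$.
\end{proof}

\begin{corollary}\label{cor:np}
Let $0<\varepsilon\le1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time
algorithm always returns an lgg of size $O((n+\opt)^{2-\varepsilon})$. In
particular, no algorithm computes an lgg in that much time.
\end{corollary}
\begin{proof}
For large $n$, the size of the output would separate the two cases of
Theorem~\ref{thm:np} for $\varepsilon/2$. The time bound in the second claim
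is polynomial, since $\opt=O(n^2)$ by Theorem~\ref{thm:main}.
\end{proof}

These bounds concern lgg's written in the ordinary syntax. For compressed
output we record a reduction from \emph{Orthogonal Vectors}: given sets
$P,Q$ of $N$ vectors in $\{0,1\}^D$, decide whether some $x\in P$ and
$y\in Q$ have no common $1$. None of the results above depends on the
complexity of this problem.

\begin{proposition}
Let $0<\varepsilon\le1$. If one can decide in $O(n^{2-\varepsilon})$ time
whether the lgg's of an input contain an abstraction, then Orthogonal
Vectors can be solved in $O((ND)^{2-\varepsilon})$ time.
\end{proposition}
\begin{proof}
Let $A=\{a,b\}\cup\{a_y\mid y\in Q\}$ and $\nabla=\{a_y\#X_i\mid y_i=0\}$.
Let $t_1$ and $t_2$ be lists with one entry for each $x\in P$, namely
$\lambda a.g(v(b),[X_i : x_i=1])$ and $\lambda b.v(a)$, respectively. Then
$n=O(ND)$. The support of the pair of abstractions for $x$ contains $a$ and
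$b$, and it omits $a_y$ iff $x$ and $y$ have no common $1$. By
Lemma~\ref{lem:all}, an lgg contains an abstraction iff one of these pairs
is not stuck, that is, iff the instance is positive.
\end{proof}

\section{Conclusion}

Over $k$ atoms, nominal anti-unification has worst-case time complexity
$\Theta(nk)$, hence $\Theta(n^2)$ in terms of the input size alone. The
upper bound is attained deterministically with linear working space. For
ground terms, the time can be made linear in the sizes of the input and of a
smallest lgg. One variable is enough to rule this out, unless
$\mathrm P=\mathrm{NP}$.

We have not determined the complexity of computing lgg's in a compressed
form, for instance with shared permutations. In general, the reduction from
Orthogonal Vectors applies to any form that reveals whether an abstraction
is present. It needs freshness constraints in the input, and so says nothing
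about the empty context.

\end{document}
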